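\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{a4wide,hyperref,enumitem}
\usepackage[T1]{fontenc}
\setlist[enumerate,1]{label={(\roman*)}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thm-intro}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
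\newcommand{\op}{\mathrm{op}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\mSh}{\mu\mathrm{Sh}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HW}{HW}
\DeclareMathOperator{\CW}{CW}

\title{Pinwheels and Matrix Factorisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We compute the wrapped Fukaya category of the rational homology ball $B_{p,q}$, and the microlocal sheaves on its pinwheel, for all $p$ and $q$ and over every commutative ring. The answer is a category of matrix factorisations of $\pm s^p(1+asv)$, where $aq\equiv1 \bmod p$. We extend the computation to every Weinstein filling of a standard lens space, and classify the resulting categories over $\Z$. In particular, the integral category determines $B_{p,q}$, although over any field the category is independent of $q$.
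\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Summary}

For coprime integers $0<q<p$, the group $\mu_p$ of $p$-th roots of unity acts freely, with weights $(1,-1,q)$, on the Milnor fibre
\[A_{p-1}=\{(x,y,z)\in\C^3\mid z^p+2xy=1\}\ .\]
The quotient $B_{p,q}$ is a Weinstein rational homology ball \cite{LM}, whose skeleton is the \textit{pinwheel} $L_{p,q}$. For $p\geq3$ we have $2c_1(B_{p,q})\neq0$. So the wrapped Fukaya category $\cW(B_{p,q})$ has no $\Z$-grading, and the comparison with microlocal sheaves in \cite{GPS3}, which requires a stable polarisation, does not apply to it. We work with $\Z/2$-graded categories.

Karaba\c{s} \cite{Kar} treated the case $q=1$, $p\geq 3$. He presented the wrapped microlocal sheaves on $L_{p,1}$ by a semifree differential graded algebra (dga) with $p^2+p$ generators, and showed that the same dga presents $\cW(B_{p,1})$ over a field of characteristic zero. Our first theorem removes the restrictions on $q$ and on the coefficients, and gives the answer in closed form.

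\begin{thm-intro}[Theorem \ref{thm:main}]\label{intro:ball}
Let $\kk$ be a commutative ring, and let $aq\equiv1\bmod p$. The category $\cW(B_{p,q})$ is generated by a Lagrangian cocore, with endomorphism algebra quasi-isomorphic to
\[\cE_{p,q}=\kk[s,v]\langle\alpha,\beta\rangle/(\alpha^2,\ \beta^2,\ \alpha\beta+\beta\alpha-1),\qquad d\alpha=s,\quad d\beta=\eps s^{p-1}(1+asv)\ .\]
Here $s,v$ are even, closed and central, $\alpha,\beta$ are odd, and $\eps=\pm1$ is a universal sign fixed by the orientation conventions of Floer theory.
\end{thm-intro}

For $p\geq3$, it follows that the wrapped Floer cohomology of the cocore is $\kk[v,\chi]/(\chi^2)$, with $\chi$ odd. When $\kk$ is a field or $\Z$, the category $\Perf(\cE_{p,q})$ is the split closure of the category of matrix factorisations of $\eps s^p(1+asv)$ on the affine plane (Proposition \ref{prp:mf}). Theorem \ref{intro:ball} is therefore homological mirror symmetry for $B_{p,q}$.

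The proof follows the decomposition of the pinwheel into a neighbourhood of its core circle and a disk. The first piece contributes an orbit category of the $A_{p-1}$-quiver, which we identify with matrix factorisations of $s^pw^a$, where $w$ is invertible. The disk imposes the relation $w=1$ among noncommutative dgas. A semifree resolution shows that this has the effect of the substitution $w=1+sv$.

The balls $B_{p,q}$ are particular Milnor fibres of cyclic quotient surface singularities, and we can treat all such Milnor fibres. Write $B_{\ell,p,q}=A_{\ell p-1}/\mu_p$, with the same weights and with $p=1$ allowed. This is the Milnor fibre of the $\Q$-Gorenstein smoothing of $\frac{1}{\ell p^2}(1,\ell pq-1)$.

\begin{thm-intro}[Proposition \ref{prp:lisca}, Theorems \ref{thm:main} and \ref{thm:split}]\label{intro:fillings}
Let $X$ be a Weinstein filling of a lens space with its standard contact structure. Over any commutative ring,
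\[\cW(X)\simeq\bigoplus_i\cW(B_{\ell_i,p_i,q_i})\simeq\bigoplus_i\Perf(\cE_{\ell_i,p_i,q_i})\ .\]
The triples $(\ell_i,p_i,q_i)$ are read off from the continued fraction which labels $X$ in Lisca's classification, and $\cE_{\ell,p,q}$ is the $\mu_\ell$-equivariant version of $\cE_{\ell p,q}$.
\end{thm-intro}

The filling $X$ is obtained from $T^*S^1\times\C$ by attaching handles along Legendrian torus links. Links of different slopes are separated by tori which a suitable wrapping never crosses, and this splits the category. The handle decomposition also gives a skeleton $L$ of $X$, which is a union of pinwheels with a common core circle. For $X=B_{p,q}$ it is $L_{p,q}$.

\begin{thm-intro}[Theorem \ref{thm:sheaves}]
For a suitable Maslov datum, the wrapped microlocal sheaves on $L$ satisfy $\mSh^w(L)\simeq\cW(X)^{\op}$ over any commutative ring.
\end{thm-intro}

The last theorem says how much of the manifold the category remembers. The answer depends on the coefficients.

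\begin{thm-intro}[Theorem \ref{thm:classification}]
Over $\Z$, two fillings as in Theorem \ref{intro:fillings} have equivalent wrapped Fukaya categories if and only if they have the same unordered list of triples $(\ell_i,p_i,\pm q_i\bmod p_i)$ with $\ell_ip_i\geq2$. In particular,
\[\cW(B_{p,q})\simeq\cW(B_{p',q'})\iff p=p'\text{ and }q\equiv\pm q'\bmod p\ .\]
Over a field, or any local ring, $\cW(B_{\ell,p,q})$ does not depend on $q$.
\end{thm-intro}

Several ideas come from earlier work. Cutting the pinwheel in this way is the strategy of \cite{Kar} on the sheaf side. The rotation of the $A_{n-1}$-quiver is described by graded matrix factorisations in \cite{DK}. The surface $w=1+sv$ is the wall-crossing mirror of \cite{Aur}, and the principle that attaching a Lagrangian disk is mirror to a blow-up appears, without a potential, in \cite{HK} and \cite{GL}. For $p=1$, where $B_{\ell,p,q}$ is the $A_{\ell-1}$-Milnor fibre, homological mirror symmetry is proved in \cite{LU}. The symplectic cohomology of $B_{p,q}$ is studied in \cite{LM} and \cite{GS}.

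We do not treat non-cyclic quotient singularities or virtually overtwisted lens spaces.

\subsection{Background}

Let $\kk$ be a commutative ring. Unless we say otherwise, dg categories are $\kk$-linear and $\Z/2$-graded. Equivalences, homotopy colimits and Hochschild cohomology are understood in this sense; see \cite{DK} for the model structure. We write $\Perf(\cA)$ for the split-closed triangulated envelope of $\cA$, and all Fukaya categories are replaced by this envelope. Lagrangians are oriented and spin, and the background class is trivial. Brackets denote graded commutators.

Suppose that a dga $\cA$ has an additional grading by $\Z/\ell$, called \textit{weight}, which the differential preserves. Then $\cA^{(\ell)}$ denotes the dg category with set of objects $\Z/\ell$, in which $\Hom(i,j)$ is the part of $\cA$ of weight $j-i$.

\section{Fukaya Categories and Microlocal Sheaves}

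This section collects the general results that we use.

\subsection{Wrapped Fukaya Categories}

The cotangent fibres generate $\cW(T^*D^2)\simeq\Perf(\kk)$ and $\cW(T^*S^1)\simeq\Perf(\kk[\tau^{\pm1}])$, where $\tau$ is the chord which goes once around the circle.

\begin{thm}[Ganatra--Pardon--Shende]\label{thm:gps}
Let $Y$ be a Weinstein $4$-manifold and $\Lambda\subset\partial_\infty Y$ a Legendrian link. Let $X$ be obtained from $Y$ by attaching Weinstein handles along $\Lambda$.
\begin{enumerate}
\item $\cW(Y,\Lambda)$ is generated by the Lagrangian cocores of $Y$ and the linking disks of $\Lambda$ \cite[Theorem 1.13]{GPS2}.
\item For a sublink $\Lambda'$, the category $\cW(Y,\Lambda')$ is the quotient of $\cW(Y,\Lambda)$ by the linking disks of $\Lambda\setminus\Lambda'$ \cite[Theorem 1.20]{GPS2}.
\item $\cW(X)$ is the homotopy pushout of
\[\cW(Y,\Lambda)\longleftarrow\bigoplus_{\pi_0\Lambda}\cW(T^*S^1)\longrightarrow\bigoplus_{\pi_0\Lambda}\cW(T^*D^2)\ ,\]
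where the cotangent fibres go to the linking disks on the left and to the cocores on the right \cite[Theorem 1.28]{GPS2}.
\item $\cW(X)$ is homologically smooth \cite[Corollary 1.19]{GPS2}.
\item Any complete Reeb flow on $\partial_\infty Y\setminus\Lambda$ gives cofinal wrappings, and so computes the morphisms of $\cW(Y,\Lambda)$ \cite[Lemma 3.29]{GPS1}, \cite[Section 2]{GPS2}.
\end{enumerate}
\end{thm}

We also use descent for a mapping torus. Let $(\C,\mu_n)$ be the plane with its radial Liouville form and $n$ equally spaced stops. Let $g$ be a rotation preserving the stops, and let $\Z$ act on $T^*\R\times(\C,\mu_n)$ by a translation of $\R$ together with $g$. Sectorial descent for a covering of the circle by arcs \cite[Theorem 1.35]{GPS2}, together with stabilisation \cite[Theorem 1.5]{GPS2}, gives the following.

\begin{prp}\label{prp:torus}
The wrapped Fukaya category of $(T^*\R\times(\C,\mu_n))/\Z$ is the envelope of the orbit category $\cW(\C,\mu_n)/g$, whose morphism complexes are
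\[\bigoplus_{m\in\Z}\Hom(L,g^mL')\ .\]
The index $m$ is the winding number around the circle.
\end{prp}

\subsection{Microlocal Sheaves}

For a Weinstein manifold with a Maslov datum, Nadler and Shende \cite{NS} define a sheaf of categories of microlocal sheaves on the skeleton. Passing to compact objects gives the cosheaf $\mSh^w$ of wrapped microlocal sheaves \cite{Nad}. A polarisation gives a Maslov datum for $\Z$-graded coefficients in $\Z$, and other coefficients are then obtained by extension of scalars.

Along a smooth Lagrangian, microlocal sheaves are local systems twisted by the Maslov datum \cite{Gui,NS}. So in the $\Z$-graded theory, a Lagrangian annulus with Maslov number $\nu$ has $\mSh^w\simeq\Perf(\Z[\tau^{\pm1}])$ with $|\tau|=\pm\nu$. If the annulus bounds the core of a handle and $\nu$ is even, the $\Z/2$-graded Maslov datum extends over the handle. The extension can be twisted by a sign, and this changes the sign of the image of $\tau$ in the category of the disk.

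\begin{thm}[{\cite[Theorem 1.4]{GPS3}}]\label{thm:comparison}
Let $Y$ be a stably polarised real analytic Weinstein manifold, and let $\Lambda$ be a stop whose relative skeleton $S$ is subanalytic and isotropic. There is a $\Z$-graded equivalence $\cW(Y,\Lambda)^{\op}\simeq\mSh^w(S)$ over $\Z$, which takes linking disks to corepresentatives of microstalks.
\end{thm}

\section{Algebraic Tools}

In Section \ref{sec:koszul} we introduce the dgas which appear in our theorems. In Section \ref{sec:gluing} we prove two lemmas, one for the core circle of a pinwheel and one for its disk. In Section \ref{sec:hh} we compute the invariant which detects $q$.

\subsection{Koszul Factorisations}\label{sec:koszul}

\begin{dfn}
Let $R$ be a commutative ring, $s\in R$ a nonzerodivisor, and $P\in s^2R$. We define the $R$-linear dga
\[\cC(P):=R\langle\alpha,\beta\rangle/(\alpha^2,\ \beta^2,\ \alpha\beta+\beta\alpha-1),\qquad d=[D,-],\quad D=s\beta+(P/s)\alpha\ ,\]
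with $\alpha,\beta$ odd. Thus $D^2=P$, $d\alpha=s$ and $d\beta=P/s$. It is the endomorphism dga of the matrix factorisation $(s,P/s)$.
\end{dfn}

Unless stated otherwise, $R$ is $\kk[s,w]$ or $\kk[s,v]$. When weights are needed, $s$ and $\alpha$ have weight $1$, $\beta$ and $v$ have weight $-1$, and $w$ and $P$ have weight $0$. Changing the sign of $\beta$ shows that $\cC(P)^{\op}\cong\cC(-P)$.

The element $\chi:=\beta-(P/s^2)\alpha$ is closed, and $\chi^2=-P/s^2$. In the $R$-basis $1,\alpha,\chi,\alpha\chi$ the differential is $d\alpha=s$, $d(\alpha\chi)=s\chi$. Hence
\begin{equation}\label{eq:cohomology}
H^*\cC(P)=(R/s)\cdot1\oplus(R/s)\cdot\chi\ .
\end{equation}

For $n\geq2$ and $a\in\kk$ we write
\[W_{n,a}:=s^n(1+asv)\in\kk[s,v]\ .\]
It has weight $0$ in $\Z/\ell$ whenever $\ell$ divides $n$, which we assume from now on.

\begin{prp}\label{prp:mf}
Let $\kk$ be a field or $\Z$. Then $\Perf(\cC(\pm W_{n,a})^{(\ell)})$ is the split closure of the category of $\Z/\ell$-graded matrix factorisations of $\pm W_{n,a}$.
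\end{prp}

\begin{proof}
We must show that the $\ell$ twists of $(s,\pm W_{n,a}/s)$ split-generate. Taking cokernels identifies the homotopy category of factorisations with the graded singularity category \cite{Orl} of
\[\kk[s,v]/(W_{n,a})=\kk[s,v]/(s^n)\times\kk[s,v]/(1+asv)\ ,\]
and takes our objects to the twists of $\kk[v]$. The second factor is regular, so it does not contribute. A finitely generated graded module over the first factor has a finite filtration by graded $\kk[v]$-modules. Each of these has a finite resolution by graded projective $\kk[v]$-modules.
\end{proof}

\begin{lem}[Normal Form Lemma]\label{lem:normal}
Let $a,a'\in\kk$ satisfy $n\kk+a\kk=\kk$ and $a\in\kk^\times a'+n\kk$. Let $P\in\kk[s,v]$ have weight $0$, with $P\equiv W_{n,a'}\bmod s^{n+2}$. Then $\cC(\pm P)$ and $\cC(\pm W_{n,a})$ are quasi-isomorphic, compatibly with weights.
\end{lem}

\begin{proof}
By \eqref{eq:cohomology}, we may replace $\kk[s,v]$ by $\kk[v][[s]]$. Multiplying $s$ by a unit of weight $0$ does not change $\cC(P)$, since we can rescale $\alpha$ and $\beta$. So it suffices to find a weight-preserving automorphism of $\kk[v][[s]]$ which preserves the ideal $(s)$ and takes $P$ to $W_{n,a}$.

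Write $a=ua'+nc$ with $u\in\kk^\times$. The substitution $s\mapsto s+cs^2v$, $v\mapsto uv$ makes $P\equiv W_{n,a}\bmod s^{n+2}$. Now suppose that
\[P\equiv W_{n,a}+f(v)s^{n+j}\bmod s^{n+j+1}\]
for some $j\geq2$. Choose $c_1,c_2\in\kk$ with $nc_1+ac_2=-1$, and substitute
\[s\mapsto s+c_1f(v)s^{j+1},\qquad v\mapsto v+c_2f(v)s^{j-1}\ .\]
This is an automorphism, and it preserves weights because $f(v)s^j$ has weight $0$. Modulo $s^{n+j+1}$ it adds $(nc_1+ac_2)f(v)s^{n+j}$ to $P$, which cancels the error term. The composition of these substitutions converges $s$-adically.
\end{proof}

\subsection{Gluing Lemmas}\label{sec:gluing}

We begin with the core circle. For $n\geq2$, consider the $\Z$-graded dg category of graded matrix factorisations of $x^n\in\Z[x]$, where $x$ has internal degree $1$. Its twist functor satisfies $(n)\simeq[2]$. Let $\cV_n$ be the envelope of the twists $T(j)$ of $T=(x,x^{n-1})$.

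By \eqref{eq:cohomology}, the morphisms among $T(1),\dots,T(n-1)$ are spanned by the identities and by one morphism of degree $1$ between each pair of neighbours. This gives the familiar equivalence \cite{DK} of $\cV_n$ with the perfect modules over the linear quiver with $n-1$ vertices. The objects $T(1),\dots,T(n-1)$ are the simple modules, and $T(0)$ is an odd shift of their nontrivial iterated extension.

\begin{lem}[Orbit Lemma]\label{lem:orbit}
Let $aq\equiv1\bmod n$ with $a>0$. Let $g$ be an autoequivalence of $\cV_n$ which takes each $T(j)$ to an even shift of $T(j+q)$. Then, as $\Z/2$-graded dgas over $\Z$,
\[\bigoplus_{m\in\Z}\Hom(T,g^mT)\simeq\cC(s^nw^a)[w^{-1}]\ ,\]
where $s,\alpha,\beta,w$ lie in the summands $m=a,a,-a,-n$, respectively.
\end{lem}

\begin{proof}
The functor $f=(-q)\circ g$ takes each simple module to an even shift of itself. The degree $1$ morphisms between neighbours force these shifts to be equal, say to $[2b]$. Then $f[-2b]$ fixes the simple modules. It therefore fixes the indecomposable projective modules, which form the dual exceptional collection. The endomorphism algebra of their sum is the path algebra, in degree $0$. So $f[-2b]$ is induced by an automorphism of the path algebra which fixes the vertices. Such an automorphism multiplies the arrows by signs, and it is inner because the quiver is a tree. Hence $g\simeq(q+nb)$.

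After reducing the grading modulo $2$, the complex $\Hom(T,T(j))$ is the part of $\cC(x^n)$ of weight $j$ modulo $n$. Here the ring is $\Z[x]$, and we call the odd generators $\alpha_0,\beta_0$, so that $x,\alpha_0,\beta_0$ have weights $1,1,-1$. The orbit algebra is thus the subalgebra of $\cC(x^n)[y^{\pm1}]$ spanned by the elements $hy^m$ with $h$ of weight $qm$ modulo $n$. It is generated by
\[s=xy^a,\qquad\alpha=\alpha_0y^a,\qquad\beta=\beta_0y^{-a},\qquad w^{\pm1}=y^{\mp n}\ ,\]
and it is free over $\Z[s,w^{\pm1}]$ on $1,\alpha,\beta,\alpha\beta$. Finally, $d\alpha=s$ and $d\beta=x^{n-1}y^{-a}=s^{n-1}w^a$.
\end{proof}

For the disk we need a resolution of $\cC(P)$ in which $w$ is a free generator.

\begin{dfn}
For $P\in s^2\kk[s,w]$, let $\cK(P)$ be the free algebra on odd generators $x_1,x_2,\dots$ and even generators $w_0,w_1,\dots$. In terms of the series $\bx=\sum x_it^i$ and $\bw=\sum w_it^i$, where $t$ is an even central variable, its differential is
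\[d\bx=\bx^2+P(t,\bw),\qquad d\bw=[\bx,\bw]\ .\]
\end{dfn}

We have $d^2=0$, since $P(t,\bw)$ commutes with $\bw$ and $dP(t,\bw)=[\bx,P(t,\bw)]$. In the order $w_0,x_1,w_1,x_2,w_2,\dots$, the differential of each generator involves only earlier ones. So $\kk[w_0]\to\cK(P)$ is a cofibration. We also set
\[D_t:=(s-t)\beta+\frac{P(s,w)-P(t,w)}{s-t}\,\alpha\ \in\cC(P)[t]\ .\]

\begin{prp}\label{prp:resolution}
The assignment $\bw\mapsto w$, $\bx\mapsto D-D_t$ defines a quasi-isomorphism $\cK(P)\to\cC(P)$.
\end{prp}

\begin{proof}
We have $D_0=D$ and $D_t^2=P(s,w)-P(t,w)$. For $\bx=D-D_t$ the second equation reads $[D,\bx]=\bx^2+P(t,w)$. Since $w$ is central, the assignment is a map of dgas. It takes $w_0$ to $w$ and $x_1$ to $\chi$. By \eqref{eq:cohomology}, it remains to show that the closed elements $w_0^m$ and $w_0^mx_1$, for $m\geq0$, form a basis of $H^*\cK(P)$.

Filter $\cK(P)$ by the sum of the indices in a word. This filtration is exhaustive and bounded below. The term $P(t,\bw)$ strictly lowers it, so the associated graded dga is $\cK(0)$. Now $\cK(0)$ is the graded dual of the reduced bar complex of the augmented algebra $\kk[t,e]/(e^2)$, with $e$ odd: the generators $x_i$ and $w_i$ are dual to $t^i$ and $et^i$. So its cohomology is
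\[\operatorname{Ext}_{\kk[t,e]/(e^2)}(\kk,\kk)=\kk[w_0,x_1]/(x_1^2)\ .\]
Thus the inclusion of the span of our elements is a quasi-isomorphism on associated graded complexes, and hence a quasi-isomorphism.
\end{proof}

Suppose that $P$ has weight $0$, for some choice of weight of the second variable $w$. Give $t$ weight $1$, give $\bx$ weight $0$, and give $\bw$ the weight of $w$. Then the map in Proposition \ref{prp:resolution} preserves weights.

\begin{lem}[Blow-up Lemma]\label{lem:blowup}
Let $P\in s^2\kk[s,w]$ have weight $0$, and put $P'(s,v)=P(s,1+sv)$. The homotopy pushout of
\[\Perf\big(\cC(P)[w^{-1}]^{(\ell)}\big)\longleftarrow\Perf(\kk[w^{\pm1}])^{\oplus\ell}\xrightarrow{\ w\mapsto1\ }\Perf(\kk)^{\oplus\ell}\]
is $\Perf(\cC(P')^{(\ell)})$, compatibly with the $\ell$ generating objects.
\end{lem}

\begin{proof}
Modules over $\cC(P)[w^{-1}]^{(\ell)}$ are the modules over $\cC(P)^{(\ell)}$ on which $w$ acts invertibly. So the first category is the homotopy pushout of the second along $\kk[w]^{(\ell)}\to\kk[w^{\pm1}]^{(\ell)}$, and we may compute without inverting $w$. By Proposition \ref{prp:resolution}, the diagram becomes
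\[\cK(P)^{(\ell)}\longleftarrow\kk[w_0]^{(\ell)}\longrightarrow\kk^{(\ell)}\ .\]
Its objects are cofibrant and its left arrow is a cofibration. Hence the homotopy pushout is the ordinary pushout, which is obtained by setting $w_0=1$.

Put $v_i=w_{i+1}$ and $\mathbf v=\sum v_it^i$, so that $\bw=1+t\mathbf v$. The differential becomes
\[d\bx=\bx^2+P(t,1+t\mathbf v),\qquad d\mathbf v=[\bx,\mathbf v]\ .\]
This is $\cK(P')$, with $\mathbf v$ of weight $-1$. A second application of Proposition \ref{prp:resolution} finishes the proof.
\end{proof}

\subsection{Hochschild Cohomology}\label{sec:hh}

For an isolated singularity over a field, the Hochschild cohomology of matrix factorisations is the Jacobian ring \cite{Dyc}. We need a version over $\Z$ for non-isolated singularities. Subscripts on $P$ denote partial derivatives.

\begin{lem}\label{lem:hh}
Let $0\neq P\in s^2\Z[s,w]$, and suppose that $s$ is nilpotent in
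\[J:=\Z[w^{\pm1}][[s]]/(P_s,P_w)\ .\]
Then $\HH^0(\cC(P)[w^{-1}])\cong J$ as algebras over $\Z[s,w^{\pm1}]$.
\end{lem}

\begin{proof}
Put $\cN=\cC(P)[w^{-1}]$ and $R=\Z[s,w^{\pm1}]$. Since $\cN$ is a localisation of $\cK(P)$, we have $\HH^*(\cN)=\HH^*(\cK(P),\cN)$. Since $\cK(P)$ is semifree, this is computed by the fibre of the map $\cN\to\Der(\cK(P),\cN)$ given by inner derivations.

A derivation $\delta$ is a pair $(\delta\bx,\delta\bw)\in t\cN[[t]]\oplus\cN[[t]]$. As $w$ is central in $\cN$, its differential is the pair
\[\big([D_t,\delta\bx]-(-1)^{|\delta|}P_w(t,w)\,\delta\bw,\ \ [D_t,\delta\bw]\big)\ .\]
The inner derivation of $b\in\cN$ is $(\pm[D-D_t,b],0)$. So $\cN$ and the derivations with $\delta\bw=0$ together form a subcomplex isomorphic to $(\cN[[t]],[D_t,-])$, with $\cN$ as the constant terms. The quotient is a shifted copy of the same complex, and the connecting map is multiplication by $\pm P_w(t,w)$.

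The complex $(\cN[[t]],[D_t,-])$ is the Koszul complex over $R[[t]]$ of the two coefficients of $D_t$. The first coefficient is $s-t$, and $R[[t]]/(s-t)=\Z[w^{\pm1}][[s]]$. In this domain the second coefficient becomes $P_s\neq0$. So the cohomology is $\Z[w^{\pm1}][[s]]/(P_s)$, in even degree. The long exact sequence now gives $\HH^0(\cN)\cong J$. Under this isomorphism, the ring homomorphism $R\to\HH^0(\cN)$ given by central elements is the natural map $R\to J$. It is surjective because $s$ is nilpotent, so the isomorphism respects products.
\end{proof}

\section{Rational Homology Balls and Fillings of Lens Spaces}

In Section \ref{sec:geometry} we describe all our manifolds by Legendrian surgery. We compute their wrapped Fukaya categories in Section \ref{sec:wrapped} and their microlocal sheaves in Section \ref{sec:sheaves}. In Section \ref{sec:classification} we classify the categories.

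\subsection{The Weinstein Manifolds $X_\Sigma$}\label{sec:geometry}

From now on $Y=T^*S^1\times\C$, with coordinates $(\theta,\xi,z=re^{i\phi})$ and Liouville form $\lambda=\xi\,d\theta+\frac12r^2d\phi$. It is subcritical, and $\partial_\infty Y=S^1\times S^2$.

\begin{dfn}
Let $\ell,p\geq1$, and let $q\in\Z$ be prime to $p$. The form $\lambda$ vanishes on the cone
\[S_{\ell,p,q}:=\{2p\xi+qr^2=0,\ \ z^{\ell p}e^{-i\ell q\theta}\in\R_{\geq0}\}\subset Y\ .\]
Its boundary at infinity is a Legendrian link $\Lambda_{\ell,p,q}$. This link consists of $\ell$ parallel curves of class $(p,q)$ on the torus $\{2p\xi+qr^2=0\}\subset\partial_\infty Y$.

Let $\Sigma$ be a finite set of such triples with distinct slopes $q/p$. We write $S_\Sigma$ and $\Lambda_\Sigma$ for the corresponding unions, and $X_\Sigma$ for the result of attaching Weinstein handles to $Y$ along $\Lambda_\Sigma$. The skeleton $L_\Sigma$ of $X_\Sigma$ is $S_\Sigma$ with a disk attached along each component of $\Lambda_\Sigma$.
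\end{dfn}

We use three elementary facts. First, the maps
\begin{equation}\label{eq:symmetries}
(\theta,\xi,z)\mapsto(\theta,\xi-r^2/2,e^{i\theta}z),\qquad(\theta,\xi,z)\mapsto(-\theta,-\xi,z)
\end{equation}
preserve $\lambda$, and replace $q$ by $q+p$ and by $-q$, respectively. So for a single triple we may assume that $q$ is prime to $n=\ell p$.

Second, in that case the covering $(\theta,\xi,z)\mapsto(\ell\theta,\xi/\ell,z)$ preserves $\lambda$ and pulls $S_{1,n,q}$ back to $S_{\ell,p,q}$. It extends to a cyclic covering of degree $\ell$,
\begin{equation}\label{eq:cover}
X_{\{(\ell,p,q)\}}\longrightarrow X_{\{(1,n,q)\}}\ .
\end{equation}

Third, on the universal cover of $Y$ put $\zeta=e^{-iq\theta/n}z$ and $\eta=\xi+qr^2/2n$. Then $\lambda=\eta\,d\theta+\frac12r^2d\arg\zeta$, and $S_{1,n,q}$ lifts to $\{\eta=0,\ \zeta^n\in\R_{\geq0}\}$. Hence
\begin{equation}\label{eq:torus}
(Y,\Lambda_{1,n,q})=(T^*\R\times(\C,\mu_n))/\Z\ ,
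\end{equation}
where the generator rotates $\C$ by $-2\pi q/n$.

\begin{prp}\label{prp:ball}
$X_{\{(\ell,p,q)\}}$ is Weinstein deformation equivalent to $B_{\ell,p,q}$.
\end{prp}

\begin{proof}
For $\ell=1$ this is the handle decomposition of \cite{LM}; see also \cite[Section 5.1]{Kar}. Indeed, the part of $A_{p-1}$ over a small disk in the $z$-plane is $T^*S^1\times D^2$. The remaining handles have as cores the Lefschetz thimbles over the $p$ rays to the critical values. Dividing by $\mu_p$ gives \eqref{eq:torus} with one handle attached, and the skeleton is $L_{p,q}$. The general case follows from \eqref{eq:cover}, because $B_{\ell,p,q}$ is the connected covering of $B_{n,q}$ of degree $\ell$.
\end{proof}

Next we recall the classification of fillings. Let $0<Q<N$ be coprime, and let $N/(N-Q)=[b_1,\dots,b_e]$ be the Hirzebruch--Jung continued fraction. Given integers $\bc=(c_1,\dots,c_e)$ with $0\leq c_i\leq b_i$, define
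\[(p_0,q_0)=(0,-1),\quad(p_1,q_1)=(1,0),\quad(p_{i+1},q_{i+1})=c_i(p_i,q_i)-(p_{i-1},q_{i-1})\ .\]
We call $\bc$ a \textit{zero tuple} if $p_1,\dots,p_e>0$ and $p_{e+1}=0$. In that case, surgery on a chain of unknots with framings $c_1,\dots,c_e$ gives $S^1\times S^2$. Lisca's manifold $M(\bc)$ is obtained from $S^1\times D^3$ by attaching $(-1)$-framed handles along $b_i-c_i$ meridians of the $i$-th unknot, for each $i$.

\begin{thm}[\cite{Lis,BO,Wen,LVW}]\label{thm:fillings}
Every Weinstein filling of $(L(N,Q),\xi_{\std})$ is diffeomorphic, preserving orientation, to $M(\bc)$ for some zero tuple $\bc$. Two fillings with the same oriented diffeomorphism type are Weinstein deformation equivalent.
\end{thm}

The classification up to diffeomorphism is in \cite{Lis}, and its refinement to symplectic deformation is in \cite{BO}. Since $\xi_{\std}$ is planar \cite{Sch}, symplectic deformation equivalence of its Weinstein fillings implies Weinstein deformation equivalence \cite{Wen,LVW}. We use Theorem \ref{thm:fillings} only in the next proposition, whose almost toric counterpart is in \cite[Chapter 9]{Ev}.

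\begin{prp}\label{prp:lisca}
Every Weinstein filling of $(L(N,Q),\xi_{\std})$ is Weinstein deformation equivalent to $X_\Sigma$, where
\[\Sigma=\{(b_i-c_i,\ p_i,\ q_i)\mid c_i<b_i\}\]
for some zero tuple $\bc$.
\end{prp}

\begin{proof}
We have $p_iq_{i+1}-p_{i+1}q_i=1$, so the slopes $q_i/p_i$ strictly increase. The surgered chain of unknots bounds a linear plumbing. It is therefore $T^2\times[0,1]$ with the circles of class $(0,1)$ collapsed at both ends. The meridians of the $i$-th unknot are parallel curves of class $(p_i,q_i)$ on the $i$-th of a sequence of level tori, and their zero framing is the one given by the torus.

The links $\Lambda_{b_i-c_i,p_i,q_i}$ lie in $\partial_\infty Y$ in the same way, and their contact framing is also the one given by the torus. The resulting identification preserves orientation. Indeed, its orientation sign does not depend on $\bc$, so we can test it on $\bc=(1,1)$ and $b_1=b_2=2$. There the wrong sign would make $X_\Sigma$ the disk bundle over $S^2$ of Euler number $-1$ instead of $-3$, and that manifold is not Weinstein. Since Weinstein handles have framing $-1$ relative to the contact framing, $X_\Sigma$ is diffeomorphic to $M(\bc)$.

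Legendrian surgery along leaves of a linearly foliated torus amounts to cutting along the torus and regluing by Dehn twists about the leaves \cite{DG}. So $\partial_\infty X_\Sigma$ is a toric contact lens space. It is fillable, hence tight, hence standard \cite{Ler}. Now apply Theorem \ref{thm:fillings}.
\end{proof}

\subsection{Wrapped Fukaya Category of $X_\Sigma$}\label{sec:wrapped}

We first treat a single slope. If $\ell p=1$, then $B_{\ell,p,q}=\C^2$ has zero wrapped Fukaya category, and we set $\cE_{1,1,q}=0$.

\begin{thm}\label{thm:main}
There is a sign $\eps$ with the following property. Let $n=\ell p\geq2$, choose $q$ in its class modulo $p$ to be prime to $n$, and let $aq\equiv1\bmod n$. Then over any commutative ring
\[\cW(B_{\ell,p,q})\simeq\Perf(\cE_{\ell,p,q}),\qquad\cE_{\ell,p,q}:=\cC(\eps W_{n,a})^{(\ell)}\ ,\]
and the $\ell$ cocores correspond to the $\ell$ objects of $\cE_{\ell,p,q}$.
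\end{thm}

\begin{proof}
It suffices to work over $\Z$. By Lemma \ref{lem:normal} we may assume that $a>0$.

\textit{Step 1: the gluing diagram of $B_{n,q}$.} The tangent bundle of $Y$ is trivial, so $\cW(Y,\Lambda_{1,n,q})$ has a $\Z$-grading which lifts the $\Z/2$-grading. By \eqref{eq:torus} and Proposition \ref{prp:torus}, it is the envelope of an orbit category of $\cW(\C,\mu_n)$.

The category $\cW(\C,\mu_n)$ consists of the perfect modules over the linear quiver with $n-1$ vertices \cite{GPS2}. Orient the $n$ linking arcs anticlockwise. With suitable gradings, $n-1$ consecutive arcs are the simple modules. Their concatenation is the iterated extension, and it is isotopic to the last arc with its orientation reversed. So $\cW(\C,\mu_n)\simeq\cV_n$, and the oriented arcs correspond, in cyclic order, to even shifts of the objects $T(j)$.

The deck transformation moves the oriented arcs by $q$ steps. Therefore it, or its inverse, satisfies the hypothesis of the Orbit Lemma \ref{lem:orbit}. Hence the linking disk of $\Lambda_{1,n,q}$ has endomorphism dga $\cC(s^nw^a)[w^{-1}]$. It generates $\cW(Y,\Lambda_{1,n,q})$ by Theorem \ref{thm:gps}(i).

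Now consider the two functors in Theorem \ref{thm:gps}(iii). As $\Z[\tau^{\pm1}]$ is a localisation of a free algebra, each functor is determined up to homotopy by the cohomology class of the image of $\tau$, which is a unit. The knot $\Lambda_{1,n,q}$ winds $n$ times around the circle. So on the left, $\tau$ goes to the summand $m=\pm n$. By \eqref{eq:cohomology} the cohomology of this summand is $\Z w^{\mp1}$, so $\tau$ goes to one of $\pm w$, $\pm w^{-1}$. On the right, $\tau$ goes to a unit of $\Z$. The diagram is therefore
\begin{equation}\label{eq:diagram}
\cC(s^nw^a)[w^{-1}]\longleftarrow\Z[w^{\pm1}]\xrightarrow{\ w\mapsto\delta\ }\Z
\end{equation}
for some sign $\delta$.

\textit{Step 2: the pushout.} Chords, wrappings and holomorphic disks all lift along the covering \eqref{eq:cover}, and each handle upstairs maps isomorphically to the handle downstairs. So the gluing diagram of $B_{\ell,p,q}$ is obtained by applying $(-)^{(\ell)}$ to \eqref{eq:diagram}, with the winding number $m$ as weight. The element $s$ has winding number $a$, which is a unit modulo $\ell$. After relabelling the objects, this weight is the one of Section \ref{sec:koszul}.

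Replace $w$ by $\delta w$, and put $\eps_{n,q}=\delta^a$. The Blow-up Lemma \ref{lem:blowup} and the Normal Form Lemma \ref{lem:normal} give
\[\cW(B_{\ell,p,q})\simeq\Perf\big(\cC(\eps_{n,q}s^n(1+sv)^a)^{(\ell)}\big)\simeq\Perf\big(\cC(\eps_{n,q}W_{n,a})^{(\ell)}\big)\ .\]
The same sign $\eps_{n,q}$ occurs for every divisor $\ell$ of $n$.

\textit{Step 3: the sign.} Put $\eps=\eps_{2,1}$. If $n$ is odd, the substitution $(s,v)\mapsto(-s,-v)$ changes the sign of $W_{n,a}$, so there is nothing to prove.

Let $n$ be even, take $\ell=n/2$, and work over $\R$. By Step 2 and Lemma \ref{lem:normal}, $\cW(B_{\ell,2,q})$ is the category of graded factorisations of $\eps_{n,q}s^{2\ell}$. The factorisation $F=(s^\ell,\eps_{n,q}s^\ell)$ has differential $s^\ell(\beta+\eps_{n,q}\alpha)$. So it has the closed odd endomorphism $\beta-\eps_{n,q}\alpha$, whose square is $-\eps_{n,q}$. Filtering its cokernel $\R[s,v]/(s^\ell)$ by powers of $s$ shows that $F$ is an iterated extension of the $\ell$ cocores, each used once.

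One component of $\Lambda_{\ell,2,q}$ is $\Lambda_{1,2,q}$. By Theorem \ref{thm:gps}(ii) and (iii), removing the other components gives a functor
\[\cW(B_{\ell,2,q})\to\cW(B_{1,2,q})=\cW(B_{2,1})\ .\]
It takes one cocore to the cocore of $B_{2,1}$ and the others to zero. Hence it takes $F$ to the cocore. By \eqref{eq:cohomology}, the odd endomorphisms of this cocore are the elements $f(v)\chi$, with square $-\eps f(v)^2$. So $\eps_{n,q}=\eps f(v)^2$ for some $f\in\R[v]$, and $\eps_{n,q}=\eps$.
\end{proof}

\begin{rmk}
For $q=1$ we can compare with \cite{Kar}. In $\cK(-W_{p,1})$ the differential of $x_{p+1+i}$ is $-v_i$ plus a polynomial in the $x_j$. Cancelling these pairs leaves $x_1,\dots,x_p$, with $dx_i=\sum_{0<j<i}x_jx_{i-j}-\delta_{i,p}$. These are the first $p$ generators of Karaba\c{s}'s dga. His remaining generators contract the twisted complex corresponding to the factorisation $(s^p,-1-sv)$, which is already contractible. So the two answers agree, with $\eps=-1$ in his conventions.
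\end{rmk}

\begin{thm}\label{thm:split}
Over any commutative ring,
\[\cW(Y,\Lambda_\Sigma)\simeq\bigoplus_{(\ell,p,q)\in\Sigma}\cW(Y,\Lambda_{\ell,p,q}),\qquad\cW(X_\Sigma)\simeq\bigoplus_{(\ell,p,q)\in\Sigma}\cW(B_{\ell,p,q})\ .\]
\end{thm}

\begin{proof}
Choose tori $\{\xi=cr^2\}\subset\partial_\infty Y$, disjoint from $\Lambda_\Sigma$, which separate the links of different slopes. Let $\rho\geq0$ be a smooth function on $\partial_\infty Y$ which vanishes exactly on $\Lambda_\Sigma$ and equals $1$ near these tori. The function
\[h=\rho\cdot(\xi^2+r^4)^{1/2}\]
is a homogeneous Hamiltonian on the symplectisation $Y\setminus\{\xi=r=0\}$. Its flow fixes $\Lambda_\Sigma$, so it restricts to a complete Reeb flow on $\partial_\infty Y\setminus\Lambda_\Sigma$. Near the cones over the chosen tori, $h$ Poisson commutes with $\xi$ and $r^2$. So the flow preserves these cones, and hence the regions between them.

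Let $\Delta$ and $\Delta'$ be linking disks of components with different slopes. They lie in the symplectisation, in different regions. So the image of $\Delta$ under the flow never meets $\Delta'$, and $\HW^*(\Delta,\Delta')=0$ by Theorem \ref{thm:gps}(v).

The linking disks generate $\cW(Y,\Lambda_\Sigma)$, which is therefore an orthogonal sum indexed by the slopes. By Theorem \ref{thm:gps}(ii), removing the other links maps each summand equivalently onto the corresponding $\cW(Y,\Lambda_{\ell,p,q})$. This equivalence commutes with the functors from $\cW(T^*S^1)$. So the diagram in Theorem \ref{thm:gps}(iii) is the direct sum of the diagrams for the individual slopes, and the same holds for its pushout.
\end{proof}

\begin{exm}
For $L(19,7)$ we have $19/12=[2,3,2,3]$. The zero tuples are $(1,2,2,1)$, $(1,3,1,2)$ and $(2,2,1,3)$. The wrapped Fukaya categories of the three fillings are, respectively,
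\[\cW(T^*S^2),\qquad\cW(B_{2,1}),\qquad\cW(B_{2,1})\oplus\cW(B_{3,2})\ .\]
\end{exm}

\subsection{Microlocal Sheaves on $L_\Sigma$}\label{sec:sheaves}

Although $X_\Sigma$ need not be stably polarisable, $Y$ is. This is enough to compare the two gluing diagrams.

\begin{thm}\label{thm:sheaves}
There is a $\Z/2$-graded Maslov datum on $X_\Sigma$ for which, over any commutative ring,
\[\mSh^w(L_\Sigma)\simeq\cW(X_\Sigma)^{\op}\simeq\bigoplus_{(\ell,p,q)\in\Sigma}\Perf(\cE_{\ell,p,q})^{\op}\ .\]
The microlocal sheaves with perfect microstalks are the functors from $\bigsqcup_\Sigma\cE_{\ell,p,q}$ to $\Perf(\kk)$.
\end{thm}

\begin{proof}
Using \eqref{eq:symmetries}, we may assume that no slope is zero. Polarise $Y$ by the standard trivialisation of its tangent bundle. Since $\mSh^w$ is a cosheaf, $\mSh^w(L_\Sigma)$ is the homotopy pushout of
\[\mSh^w(S_\Sigma)\longleftarrow\bigoplus_{\pi_0\Lambda_\Sigma}\mSh^w(\text{annulus})\longrightarrow\bigoplus_{\pi_0\Lambda_\Sigma}\mSh^w(\text{disk})\ .\]
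The left arrow is defined over $\Z$ and is $\Z$-graded. The set $S_\Sigma$ is semianalytic, so Theorem \ref{thm:comparison} identifies its target with $\cW(Y,\Lambda_\Sigma)^{\op}$. The generator for each annulus goes to a corepresentative of the microstalk, that is, to the linking disk $\Delta$.

Consider a component of $\Lambda_{\ell,p,q}$. If $\ell p=1$, then $\Delta$ is zero and there is nothing to compare. Otherwise, the proofs of Theorems \ref{thm:main} and \ref{thm:split} show that the even part of $\HW^*(\Delta,\Delta)$ is $\Z[\tau^{\pm1}]$, where $\tau$ is the image of the chord of $T^*S^1$.

The annulus is invariant under the circle action $(\theta,z)\mapsto(\theta+p\psi,e^{iq\psi}z)$, so its Maslov number is $2q\neq0$. Thus $\tau$ has degree $\pm2q$. The monodromy of the annulus on the sheaf side also goes to a unit of degree $\pm2q$. This unit must be one of $\pm\tau$, $\pm\tau^{-1}$. Hence the left arrow agrees with the opposite of the left arrow in Theorem \ref{thm:gps}(iii), up to an automorphism of $\Z[\tau^{\pm1}]$.

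Now reduce the gradings modulo $2$. The Maslov numbers are even, so the Maslov datum extends over the handles. Both right arrows take $\tau$ to a sign, and we choose the extension over each handle so that these signs agree. The two diagrams are then equivalent, and so are their pushouts. The last assertion follows because the cocores generate and corepresent the microstalks.
\end{proof}

\subsection{Dependence on $q$}\label{sec:classification}

The \textit{type} of $\Sigma$ is the unordered list of the triples $(\ell,p,\pm q\bmod p)$, taken over the elements of $\Sigma$ with $\ell p\geq2$. We recover it from Hochschild cohomology.

\begin{prp}\label{prp:hh}
Let $\kk=\Z$ and $n=\ell p\geq2$. Put $H=\HH^0(\cE_{\ell,p,q})$, and let $V\in H$ be the class of the central element $v^\ell$. Then $H$ modulo its nilradical is $\Z[V]$, and
\[H[V^{-1}]\cong\Z[V^{\pm1},\sigma]/(p\sigma^n,\ n\sigma^{n-1}+a\sigma^n)\ .\]
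\end{prp}

\begin{proof}
Write $\cE=\cE_{\ell,p,q}$. By \eqref{eq:cohomology}, the even endomorphisms of each object of $\cE$ form the ring $\Z[V]$. Evaluation at an object is therefore a surjection $H\to\Z[V]$. It does not depend on the object, by naturality with respect to the morphisms $v$. An element of its kernel acts by zero on the free bimodules. By Theorem \ref{thm:gps}(iv) the diagonal bimodule is perfect, so such an element acts nilpotently on it. This proves the first claim.

Perfectness of the diagonal also gives $H[V^{-1}]=\HH^0(\cE[V^{-1}])$. In $\cE[V^{-1}]$ all objects are isomorphic. Their endomorphism dga is generated by $\sigma=sv$, $w^{\pm1}=V^{\mp1}$, $v\alpha$ and $v^{-1}\beta$. It is $\cC(P)[w^{-1}]$, with $\sigma$ in the role of $s$, for
\[P=\eps\sigma^nw^p(1+a\sigma)\ .\]
Up to units of $\Z[w^{\pm1}][[\sigma]]$, the partial derivatives are $p\sigma^n$ and $n\sigma^{n-1}+a(n+1)\sigma^n$. As $p$ divides $n$, they generate the ideal $(p\sigma^n,n\sigma^{n-1}+a\sigma^n)$. This ideal contains $p\sigma^{n+1}$ and $a\sigma^{n+1}$, and hence $\sigma^{n+1}$. Now apply Lemma \ref{lem:hh}.
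\end{proof}

\begin{thm}\label{thm:classification}
\leavevmode
\begin{enumerate}
\item Over $\Z$, the $\Z/2$-graded categories $\cW(X_\Sigma)$ and $\cW(X_{\Sigma'})$ are equivalent if and only if $\Sigma$ and $\Sigma'$ have the same type.
\item Over a local ring $\kk$, the category $\cW(B_{\ell,p,q})$ does not depend on $q$. If $n=\ell p\geq2$ is invertible in $\kk$, the potential can be taken to be $\eps s^n$. Otherwise it can be taken to be $\eps(s^n+s^{n+1}v)$.
\end{enumerate}
\end{thm}

\begin{proof}
For (ii), note that if $n$ is not a unit of the local ring $\kk$, then $a$ is a unit. Both cases now follow from Theorem \ref{thm:main} and Lemma \ref{lem:normal}.

In (i), equal types give equivalent categories by Theorem \ref{thm:split} and \eqref{eq:symmetries}. For the converse, $\HH^0(\cW(X_\Sigma))$ is the product of the rings $H$ of Proposition \ref{prp:hh}, one for each entry of the type. None of these has a nontrivial idempotent, so the product determines its factors. It remains to recover $(\ell,p,\pm q\bmod p)$ from the abstract ring $H$.

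The automorphisms of $\Z[V]$ are the maps $V\mapsto\pm V+c$. So the set of elements of $H$ whose image in $\Z[V]$ has leading coefficient $\pm1$ is intrinsic. Inverting these elements gives the ring
\[G=\Omega[\sigma]/(p\sigma^n,\ n\sigma^{n-1}+a\sigma^n)\ ,\]
where $\Omega$ is $\Z[V]$ with all monic polynomials inverted. Its nilradical is $I=(\sigma)$, and $I^{n+1}=0$.

We have $G\otimes\Q=(\Omega\otimes\Q)[\sigma]/(\sigma^{n-1})$, which determines $n$. Next, suppose that $f\in\Omega$ satisfies
\[f\sigma^n=g\cdot p\sigma^n+h\cdot(n\sigma^{n-1}+a\sigma^n)\]
with $g,h\in\Omega[\sigma]$. The coefficient of $\sigma^{n-1}$ shows that $h$ has no constant term. The coefficient of $\sigma^n$ then shows that $f\in p\Omega$. So $I^n\cong\Omega/p\Omega$. Monic polynomials are nonzerodivisors in $(\Z/p)[V]$, so this group has exponent $p$. This determines $p$, and hence $\ell$.

If $p\leq2$ we are done. Let $p\geq3$, and let $G\to G'$ be an isomorphism, where $G'$ is defined using $a'$ in place of $a$. Since $n\geq3$, the module $I/I^2$ is free of rank one over $\Omega$. So $\sigma$ goes to $u\sigma$ modulo $\sigma^2$, for some $u\in\Omega^\times$. Using $n\sigma^n=\sigma^{n+1}=0$, the second relation of $G$ becomes
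\[0=u^{n-1}(n\sigma^{n-1}+au\sigma^n)=u^{n-1}(au-a')\sigma^n\]
in $G'$. Thus $au\equiv a'\bmod p\Omega$.

Every unit of $\Omega$ has the form $\pm f_1/f_2$ with $f_1,f_2$ monic. So $\pm af_1=a'f_2$ in $(\Z/p)[V]$. Comparing leading coefficients gives $a'\equiv\pm a\bmod p$, that is, $q'\equiv\pm q\bmod p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aur} D. Auroux, \emph{Special Lagrangian fibrations, wall-crossing, and mirror symmetry}, arXiv:0902.1595.

\bibitem{BO} M. Bhupal and K. Ono, \emph{Symplectic fillings of links of quotient surface singularities}, Nagoya Math. J. \textbf{207} (2012).

\bibitem{DG} F. Ding and H. Geiges, \emph{Symplectic fillability of tight contact structures on torus bundles}, Algebr. Geom. Topol. \textbf{1} (2001).

\bibitem{Dyc} T. Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. \textbf{159} (2011).

\bibitem{DK} T. Dyckerhoff and M. Kapranov, \emph{Triangulated surfaces in triangulated categories}, J. Eur. Math. Soc. \textbf{20} (2018).

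\bibitem{Ev} J. Evans, \emph{Lectures on Lagrangian torus fibrations}, Cambridge University Press, 2023.

\bibitem{GL} B. Gammage and I. Le, \emph{Mirror symmetry for truncated cluster varieties}, SIGMA \textbf{18} (2022).

\bibitem{GPS1} S. Ganatra, J. Pardon, and V. Shende, \emph{Covariantly functorial wrapped Floer theory on Liouville sectors}, Publ. Math. IH\'ES \textbf{131} (2020).

\bibitem{GPS2} S. Ganatra, J. Pardon, and V. Shende, \emph{Sectorial descent for wrapped Fukaya categories}, J. Amer. Math. Soc. \textbf{37} (2024), arXiv:1809.03427.

\bibitem{GPS3} S. Ganatra, J. Pardon, and V. Shende, \emph{Microlocal Morse theory of wrapped Fukaya categories}, Ann. of Math. \textbf{199} (2024), arXiv:1809.08807.

\bibitem{GS} E. Gathercole and B. Simeonov, \emph{On the symplectic cohomology of orbifold divisor complements}, arXiv:2611.14449.

\bibitem{Gui} S. Guillermou, \emph{Sheaves and symplectic geometry of cotangent bundles}, Ast\'erisque \textbf{440} (2023).

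\bibitem{HK} P. Hacking and A. Keating, \emph{Homological mirror symmetry for log Calabi--Yau surfaces}, with an appendix by W. Lutz, arXiv:2005.05010.

\bibitem{Kar} D. Karaba\c{s}, \emph{Microlocal sheaves on pinwheels}, arXiv:1810.09021.

\bibitem{LM} Y. Lekili and M. Maydanskiy, \emph{The symplectic topology of some rational homology balls}, Comment. Math. Helv. \textbf{89} (2014).

\bibitem{LU} Y. Lekili and K. Ueda, \emph{Homological mirror symmetry for Milnor fibers of simple singularities}, Algebr. Geom. \textbf{8} (2021).

\bibitem{Ler} E. Lerman, \emph{Contact cuts}, Israel J. Math. \textbf{124} (2001); \emph{Contact toric manifolds}, J. Symplectic Geom. \textbf{1} (2003).

\bibitem{Lis} P. Lisca, \emph{On symplectic fillings of lens spaces}, Trans. Amer. Math. Soc. \textbf{360} (2008).

\bibitem{LVW} S. Lisi, J. Van Horn-Morris, and C. Wendl, \emph{On symplectic fillings of spinal open book decompositions II: Holomorphic curves and classification}, arXiv:2010.16330.

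\bibitem{Nad} D. Nadler, \emph{Wrapped microlocal sheaves on pairs of pants}, arXiv:1604.00114.

\bibitem{NS} D. Nadler and V. Shende, \emph{Sheaf quantization in Weinstein symplectic manifolds}, arXiv:2007.10154.

\bibitem{Orl} D. Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, in Algebra, Arithmetic, and Geometry, Vol. II, Progr. Math. \textbf{270}, 2009.

\bibitem{Sch} S. Sch\"onenberger, \emph{Determining symplectic fillings from planar open books}, J. Symplectic Geom. \textbf{5} (2007).

\bibitem{Wen} C. Wendl, \emph{Strongly fillable contact manifolds and $J$-holomorphic foliations}, Duke Math. J. \textbf{151} (2010).

\end{thebibliography}

\end{document}
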